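\documentclass[oneside,a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ca}{\mathbf{1}}
\newcommand{\Ran}{\mathsf{R}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\Proj}{\mathsf{P}}

\begin{document}
\title[Wave Groups and Hardy Spaces]{Wave Groups on Tent Spaces and\\
the Embedding of Hardy Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Auscher, McIntosh and Morris that the
Hardy space $H^p_D(\wedge T^*M)$, $1\leq p\leq 2$, of the Hodge--Dirac operator
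on a complete doubling Riemannian manifold is a subspace of $L^p$, with atomic
and molecular characterisations when $p=1$. The main estimate comes from writing
the composition of analysis and synthesis as an average of dilated wave
operators. The proof uses the spectral theorem, the classical solution of the
wave equation and the Vitali covering lemma. It needs no off-diagonal estimates,
no duality or interpolation of tent spaces, and no earlier result on Hardy
spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

The Hardy space $H^1(\R^n)$ can be described by square functions, by molecules
or by atoms, and each description produces the same subspace of $L^1(\R^n)$.
For Hardy spaces adapted to an operator, even the inclusion in $L^1$ needs
proof, because such spaces are defined by completion.

Auscher, McIntosh and Russ~\cite{AMcR} constructed these spaces for the
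Hodge--Dirac operator $D=d+d^*$ on a complete, connected Riemannian manifold
$M$. Their only geometric hypothesis is that, for some $A\geq1$ and
$\kappa\geq0$, the volume $V(x,r)$ of the ball $B(x,r)$ satisfies
\begin{equation}\tag{D$_\kappa$}\label{D}
0<V(x,\alpha r)\leq A\alpha^\kappa V(x,r)<\infty
\qquad\forall x\in M,\ \forall r>0,\ \forall\alpha\geq1.
\end{equation}
One starts from the space $E^p_{D,\psi}$ of forms
$\cS_\psi U=\int_0^\infty\psi(tD)U_t\frac{dt}{t}$, where $U$ belongs to the tent
spaces $T^p$ and $T^2$, and then completes it. Auscher, McIntosh and
Morris~\cite{AMcM} proved that the completion can be taken inside $L^p$, and
that it has an atomic characterisation when $p=1$. Our purpose is to give a
simpler proof of their theorem. The notation is defined in
Section~\ref{sec:notation}.

\begin{Thm}\label{thm:main}
Suppose that $M$ is a complete Riemannian manifold satisfying~\eqref{D}. Let
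$D=d+d^*$ on $\cV=\wedge T^*M$ or, more generally, let $D$ be the closure of a
symmetric first-order differential operator, with smooth coefficients on a smooth
Hermitian bundle $\cV$, whose principal symbol satisfies
$\|\sigma_D(x,\xi)\|\leq c|\xi|$ for some $c>0$. Suppose that $p\in[1,2]$,
$\theta\in(0,\pi/2)$, $\beta>\kappa(\frac1p-\frac12)$ and that
$\psi\in\Psi_\beta(S^o_\theta)$ is nondegenerate.
\begin{enumerate}
\item The completion $H^p_{D,\psi}$ of $E^p_{D,\psi}$ in $L^p(\cV)$ exists, and
$H^p_{D,\psi}\cap L^2=E^p_{D,\psi}$.
\item If $p=1$, $N\in\N$ and $N>\kappa/2$, then
$H^1_{D,\psi}=H^1_{D,\mathrm{mol}(N)}=H^1_{D,\mathrm{at}(N)}$.
\end{enumerate}
\end{Thm}

Since $\kappa(\frac1p-\frac12)\leq\kappa/2$, this contains both the main theorem
\cite[Theorem~1.1]{AMcM} and its generalisation \cite[Theorem~4.11]{AMcM}.

The proof in~\cite{AMcM}, which is the only one we know, has two layers. The
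first is the holomorphic theory of~\cite{AMcR}. It involves off-diagonal
estimates, an almost-orthogonality argument on tent space atoms, interpolation
and molecular estimates. The second is a parallel theory for functions with
compactly supported Fourier transform, which is joined to the first by mixed
off-diagonal estimates. The embedding then follows from tent space duality and
weak-star density.

Our argument has three steps. First, one covering argument shows that an
operator which is bounded on $T^2$, and which enlarges supports by a factor
$\lambda$, obeys an $L^p$ estimate with constant
$C\lambda^{\kappa(1/p-1/2)}$. Second, writing $(\cQ_\phi u)_t=\phi(tD)u$,
Fourier inversion gives the identity
\begin{equation}\label{eq:key}
(\cQ_\phi\cS_\psi U)_t=\frac1{2\pi}\int_0^\infty\!\!\int_\R
\widehat{g_r}(\xi)\,e^{i\xi tD}U_{rt}\,d\xi\,\frac{dr}{r},
\qquad g_r(z)=\phi(z)\psi(rz).
\end{equation}
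Each map $U\mapsto(e^{i\xi tD}U_{rt})_{t>0}$ is an isometry of $T^2$ that
enlarges supports by an explicit factor. The $T^p$ bound for $\cQ_\phi\cS_\psi$
is therefore reduced to the convergence of a scalar integral. It makes no
difference here whether $\psi$ is holomorphic or has compactly supported Fourier
transform, so both layers are replaced by one estimate. Third, Fatou's lemma
shows that a suitable square function norm is lower semicontinuous under $L^p$
convergence, and this gives the embedding.

Several ingredients are adapted from earlier work. From~\cite{AMcM} we keep the
idea of using a function with compactly supported Fourier transform, both to
produce atoms (see also~\cite{CMS,HLMMY}) and to produce bounded test sections.
The comparison of norms by reproducing formulas follows~\cite{AMcR}. The level
set argument in Section~\ref{sec:tent} goes back to Fefferman and
Stein~\cite{FS} and to Coifman, Meyer and Stein~\cite{CMS}, and its exponent
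corresponds to Auscher's sharp change of angle~\cite{Au}. Change of aperture was
used to bound integral operators on tent spaces by Hyt\"onen, van Neerven and
Portal~\cite{HvNP}. Lemma~\ref{lem:decomp} is a form of the atomic decomposition
of~\cite{CMS,Russ}, for which Kemppainen~\cite{Kem} used a Vitali covering in
$\R^n$. Functional calculus through the wave group is the method of Cheeger,
Gromov and Taylor~\cite{CGT}. Our contribution is to combine these ideas
through~\eqref{eq:key}. Everything that we need from them is proved below.

The same proof gives \cite[Theorem~1.3]{AMcM}, in the following form.

\begin{Thm}\label{thm:L}
Suppose that $\cV$ is a Hermitian bundle over a metric measure space $M$
satisfying~\eqref{D}. Let $L$ be a nonnegative self-adjoint operator on
$L^2(\cV)$ that satisfies Davies--Gaffney estimates, and suppose that $e^{-tL}$
maps $L^2$ into $L^\infty$ for each $t>0$. Then the conclusions of
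Theorem~\ref{thm:main} hold with $L$ in place of $D$ whenever
$\beta>\frac\kappa2(\frac1p-\frac12)$ and $N>\kappa/4$.
\end{Thm}

We do not treat the non-self-adjoint divergence form operators of
\cite[Theorem~1.2]{AMcM}, which are the subject of a separate result there.

Section~\ref{sec:notation} contains the definitions and the classical facts that
we quote. Section~\ref{sec:tent} contains the covering argument.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:FPS} and
Theorem~\ref{thm:L} in Section~\ref{sec:L}.

\section{Notation and Preliminaries}\label{sec:notation}

We write $\rho$ for the distance and $\mu$ for the measure on $M$. Balls are
open, $r(B)$ is the radius of $B$, and $\lambda B$ is the concentric ball of
radius $\lambda r(B)$. The \emph{box} over $B$ is
$\widehat B=B\times(0,r(B)]$. Sections are identified when they agree almost
everywhere. Inclusions between normed spaces are continuous, and equalities
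include equivalence of norms. Throughout, we fix
\[
p\in[1,2],\qquad \nu=\kappa(\tfrac1p-\tfrac12),\qquad
\text{integers } N>\kappa/2 \text{ and } \ell>\kappa/2+1.
\]

\subsection{Tent Spaces and Hardy Spaces}
For a measurable family $U=(U_t)_{t>0}$ of sections of $\cV$, set
\[
\cA U(x)=\bigg(\int_0^\infty\!\!\int_{B(x,t)}|U_t(y)|^2\,
\frac{d\mu(y)}{V(y,t)}\frac{dt}{t}\bigg)^{1/2},
\qquad \|U\|_{T^p}=\|\cA U\|_p.
\]
The tent space $T^p$ consists of those $U$ for which this norm is finite. It is
an iterated Lebesgue norm, so Minkowski's inequality for sums and integrals
applies to it. Tonelli's theorem gives
$\|U\|_{T^2}^2=\int_0^\infty\|U_t\|_2^2\frac{dt}{t}$. We say that $U$ has
\emph{finite height} if $U_t=0$ for all large $t$.

Let $f$ be a bounded Borel function on $\R$ with $f(0)=0$ and
$\int_0^\infty|f(\pm t)|^2\frac{dt}{t}<\infty$. By the spectral theorem,
$(\cQ_fu)_t=f(tD)u$ defines a bounded operator from $L^2$ to $T^2$, and
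$\cQ_f=\cQ_f\Proj$, where $\Proj$ is the orthogonal projection onto
$\overline{\Ran(D)}$. The adjoint of $\cQ_{\bar f}$ is the bounded operator
\[
\cS_f:T^2\to\overline{\Ran(D)},\qquad
\cS_fU=\int_0^\infty f(tD)U_t\,\frac{dt}{t},
\]
where the integral is the $L^2$ limit of its truncations. Define
\[
E^p_{D,f}=\cS_f(T^p\cap T^2),\qquad
\|u\|_{E^p_{D,f}}=\inf\{\|U\|_{T^p}:U\in T^p\cap T^2,\ u=\cS_fU\}.
\]
The \emph{completion of $E^p_{D,f}$ in $L^p$}, if it exists, is the Banach space
$H^p_{D,f}\subseteq L^p$ that contains $E^p_{D,f}$ isometrically as a dense
subspace.

A \emph{molecule of type $N$} is a section $a=D^Nb$, with $b\in\Dom(D^N)$, such
that for some ball $B$ and all integers $k\geq0$,
\begin{equation}\label{eq:mol}
\|\ca_ka\|_2\leq2^{-k}\mu(2^kB)^{-1/2},\qquad
\|\ca_kb\|_2\leq r(B)^N2^{-k}\mu(2^kB)^{-1/2}.
\end{equation}
Here $\ca_0=\ca_B$ and $\ca_k=\ca_{2^kB\setminus2^{k-1}B}$ for $k\geq1$. It is
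an \emph{atom} if $a$ and $b$ are also supported in $B$. Every molecule has
$\|a\|_1\leq2$ by the Cauchy--Schwarz inequality. The space
$H^1_{D,\mathrm{mol}(N)}$ consists of the $L^1$ sums $\sum_j\lambda_ja_j$ of
molecules of type $N$ with $\sum_j|\lambda_j|<\infty$, and its norm is the
infimum of $\sum_j|\lambda_j|$. Using only atoms gives
$H^1_{D,\mathrm{at}(N)}\subseteq H^1_{D,\mathrm{mol}(N)}$.

\subsection{Admissible Functions}
Let $S^o_\theta=\{z\in\C\setminus\{0\}:|\arg z|<\theta\text{ or }
|\arg(-z)|<\theta\}$. The class $\Psi_\beta(S^o_\theta)$ consists of the
holomorphic functions on $S^o_\theta$, extended by $\psi(0)=0$, that satisfy
$|\psi(z)|\lesssim\min\{|z|^\beta,|z|^{-\tau}\}$ for some $\tau>0$. The
holomorphic and Borel functional calculi of a self-adjoint operator agree, so
only the restriction of $\psi$ to $\R$ matters.

Call $\psi:\R\to\C$ \emph{admissible} if $\psi(0)=0$, if $\psi$ is smooth away
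from $0$, and if for some $\beta>\nu$ and $\tau\in(0,1]$,
\begin{equation}\label{eq:adm}
|z^k\psi^{(k)}(z)|\lesssim\min\{|z|^\beta,|z|^{-\tau}\}
\qquad\forall z\in\R\setminus\{0\},\ \forall k\in\{0,\dots,\ell\}.
\end{equation}
Call it \emph{nondegenerate} if it does not vanish identically on either
half-line. By Cauchy's estimates, functions in $\Psi_\beta(S^o_\theta)$ are
admissible when $\beta>\nu$. By the identity theorem, such a function is
nondegenerate exactly when it does not vanish identically on either component of
$S^o_\theta$. All functions in the class
\[
\Phi=\{z^{\ell+2}f(z): f\text{ is a Schwartz function on }\R\}
\]
are admissible as well.

Given a nondegenerate admissible $f$, choose an even function $\chi\geq0$ in
$C_c^\infty(\R\setminus\{0\})$ such that $\chi f$ is nondegenerate. Set
$f^\sharp=c_\pm\chi\bar f$ on $\pm[0,\infty)$, with $c_\pm>0$ chosen so that
$\int_0^\infty(ff^\sharp)(\pm t)\frac{dt}{t}=1$. Then $f^\sharp\in\Phi$ and
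$\int_0^\infty(ff^\sharp)(tz)\frac{dt}{t}=\ca_{\R\setminus\{0\}}(z)$. The
spectral theorem and Fubini's theorem give the Calder\'on reproducing formula
\begin{equation}\label{eq:rep}
\cS_f\cQ_{f^\sharp}=\cS_{f^\sharp}\cQ_f=\Proj.
\end{equation}

\subsection{The Wave Group}
We quote the following classical facts from Chernoff
\cite[Theorem~1.3, Corollary~1.4 and Theorem~2.2]{Ch}. The operator $D$ in
Theorem~\ref{thm:main} is self-adjoint. For $f\in C_c^\infty(\cV)$, the section
$(e^{isD}f)(x)$ is smooth in $(s,x)\in\R\times M$, and $e^{isD}f$ is supported
within distance $c|s|$ of the support of $f$. For $d+d^*$ one has $c=1$. By
density, for all $u\in L^2$,
\begin{equation}\label{eq:fps}
u=0\text{ off }B(x,R)\quad\Longrightarrow\quad
e^{isD}u=0\text{ off }B(x,R+c|s|).
\end{equation}
Also, if $g$ is continuous and $g,\widehat g\in L^1(\R)$, then
\begin{equation}\label{eq:FT}
g(tD)u=\frac1{2\pi}\int_\R\widehat g(\xi)\,e^{i\xi tD}u\,d\xi.
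\end{equation}

Fix a real, even Schwartz function $h\not\equiv0$ with $\widehat h$ supported in
$[-1/c,1/c]$, and an even integer $m>\max\{N,\ell+1\}$. Set
\[
\eta(z)=z^mh(z),\qquad\eta^\pm(z)=z^{m\pm N}h(z).
\]
Then $\eta\in\Phi$, and $\eta$ is nondegenerate because it is analytic. The
functions $\eta$ and $\eta^\pm$ are Schwartz, vanish at $0$, and have Fourier
transforms supported in $[-1/c,1/c]$. Hence \eqref{eq:fps} and~\eqref{eq:FT}
give
\begin{equation}\label{eq:supp}
u=0\text{ off }B(x,R)\quad\Longrightarrow\quad
\eta(tD)u=\eta^\pm(tD)u=0\text{ off }B(x,R+t).
\end{equation}

The only other result that we quote is the Vitali covering lemma
\cite[Theorem~1.2]{He}: a family of balls with bounded radii has a disjoint
subfamily such that each ball of the family meets a ball of the subfamily with
at least half its radius. Under~\eqref{D}, the subfamily is countable.

\section{Local Operators on Tent Spaces}\label{sec:tent}

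The operator $D$ plays no role in this section. Given $U\in T^2$ with $U_t=0$
for $t>t_0$, and given $\alpha>0$, define
\[
O_\alpha=\{\cA U>\alpha\},\qquad
R_\alpha=\big\{(y,t)\in M\times(0,t_0]:
\mu(B(y,t)\cap O_\alpha)>\tfrac12V(y,t)\big\}.
\]

\begin{Lem}\label{lem:cover}
With this notation, the following hold.
\begin{enumerate}
\item There are countably many balls $B_j$ with
$R_\alpha\subseteq\bigcup_j\widehat B_j$ and
$\sum_j\mu(B_j)\lesssim\mu(O_\alpha)$.
\item If $G\subseteq M\times(0,\infty)$ and $F\subseteq M$ are measurable,
$G\cap R_\alpha=\emptyset$, and $B(y,t)\subseteq F$ for all $(y,t)\in G$, then
$\|\ca_GU\|_{T^2}^2\leq2\int_{F\setminus O_\alpha}(\cA U)^2\,d\mu$.
\end{enumerate}
\end{Lem}

\begin{proof}
Apply the Vitali lemma to the balls $B(y,t)$ with $(y,t)\in R_\alpha$. We obtain
disjoint balls $B(y_j,t_j)$, with $(y_j,t_j)\in R_\alpha$, such that each
$(y,t)\in R_\alpha$ satisfies $t\leq2t_j$ and $\rho(y,y_j)<3t_j$ for some $j$.
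The balls $B_j=B(y_j,3t_j)$ satisfy (1), since
$\mu(B_j)\lesssim\mu(B(y_j,t_j)\cap O_\alpha)$. For (2), Tonelli's theorem gives
\[
\int_{F\setminus O_\alpha}(\cA U)^2\,d\mu
=\int_0^{t_0}\!\!\int_M|U_t(y)|^2\,
\frac{\mu(B(y,t)\cap F\setminus O_\alpha)}{V(y,t)}\,d\mu(y)\frac{dt}{t},
\]
and the fraction is at least $\frac12$ when $(y,t)\in G$.
\end{proof}

The next lemma supplies all of our $L^p$ estimates.

\begin{Lem}\label{lem:local}
Suppose that $\lambda\geq1$ and that $K$ maps $T^2$ to nonnegative functions on
$M$, with $K(U+U')\leq KU+KU'$ and $\|KU\|_2\leq\|U\|_{T^2}$. Suppose also that,
for every ball $B$, we have $KU=0$ off $\lambda B$ whenever $U=0$ off
$\widehat B$. Then
\[
\|KU\|_p\lesssim\lambda^\nu\|U\|_{T^p}\qquad\forall U\in T^p\cap T^2,
\]
where the implicit constant depends only on $p$, $A$ and $\kappa$.
\end{Lem}

\begin{proof}
We may assume that $p<2$. We may also assume that $U$ has finite height. Indeed,
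$KU\leq K(\ca_{t\leq n}U)+K(\ca_{t>n}U)$ and the last term tends to $0$ in
$L^2$, so Fatou's lemma along a subsequence gives the general case.

Fix $\alpha>0$ and take the balls $B_j$ from Lemma~\ref{lem:cover}(1). Split
$\ca_{R_\alpha}U$ into disjointly supported pieces $U^j$ that vanish off
$\widehat B_j$. We have
$K(\ca_{R_\alpha}U)\leq\sum_{j\leq n}KU^j+K(\sum_{j>n}U^j)$, and the last term
tends to $0$ in $L^2$. Thus $K(\ca_{R_\alpha}U)$ vanishes off
$\bigcup_j\lambda B_j$, a set of measure at most $C\lambda^\kappa\mu(O_\alpha)$.
Off this set, $KU\leq K(\ca_{R_\alpha^c}U)$. Chebyshev's inequality and
Lemma~\ref{lem:cover}(2), with $G=R_\alpha^c$ and $F=M$, now give
\[
\mu\{KU>\lambda^{-\kappa/2}\alpha\}\lesssim
\lambda^\kappa\bigg(\mu\{\cA U>\alpha\}
+\frac1{\alpha^2}\int_{\{\cA U\leq\alpha\}}(\cA U)^2\,d\mu\bigg).
\]
Integrating against $p\alpha^{p-1}d\alpha$ yields
$\lambda^{\kappa p/2}\|KU\|_p^p\lesssim
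\lambda^\kappa\big(1+\frac{p}{2-p}\big)\|\cA U\|_p^p$, as required.
\end{proof}

The same covering gives the decomposition that we need when $p=1$.

\begin{Lem}\label{lem:decomp}
Suppose that $U\in T^1\cap T^2$ has finite height. Then there are balls $B_i$,
and $U^i\in T^2$ vanishing off $\widehat B_i$, such that $U=\sum_iU^i$ in $T^2$
and $\sum_i\mu(B_i)^{1/2}\|U^i\|_{T^2}\lesssim\|U\|_{T^1}$.
\end{Lem}

\begin{proof}
The sets $R_{2^k}$, $k\in\Z$, decrease with $k$. Their intersection is empty
because $\mu(O_{2^k})\to0$ as $k\to\infty$. Also, $U$ vanishes off their union,
because Lemma~\ref{lem:cover}(2) gives
$\|\ca_{R_{2^k}^c}U\|_{T^2}^2\leq2^{k+1}\|U\|_{T^1}\to0$ as $k\to-\infty$.

Let $(B_{k,j})_j$ be the balls from Lemma~\ref{lem:cover}(1) for $\alpha=2^k$,
and partition $R_{2^k}\setminus R_{2^{k+1}}$ into measurable sets
$G_{k,j}\subseteq\widehat B_{k,j}$. Then $U=\sum_{k,j}\ca_{G_{k,j}}U$ is an
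orthogonal sum in $T^2$. Lemma~\ref{lem:cover}(2), with $\alpha=2^{k+1}$ and
$F=2B_{k,j}$, gives $\|\ca_{G_{k,j}}U\|_{T^2}^2\lesssim4^k\mu(B_{k,j})$. Hence
\[
\sum_{k,j}\mu(B_{k,j})^{1/2}\|\ca_{G_{k,j}}U\|_{T^2}
\lesssim\sum_k2^k\mu(O_{2^k})\lesssim\|U\|_{T^1}.\qedhere
\]
\end{proof}

\section{Self-Adjoint Operators with Finite Propagation Speed}\label{sec:FPS}

Let $M$ and $D$ be as in Theorem~\ref{thm:main}. We begin with the main
estimate.

\begin{Prop}\label{prop:QS}
If $\phi\in\Phi$ and $\psi$ is admissible, then
\[
\|\cQ_\phi\cS_\psi U\|_{T^p}\lesssim\|U\|_{T^p}
\qquad\forall U\in T^p\cap T^2.
\]
\end{Prop}

\begin{proof}
For $r>0$, let $g_r(z)=\phi(z)\psi(rz)$ and
$\omega(r)=\min\{r^\beta,r^{-\tau}\}$. By~\eqref{eq:adm},
\[
|\partial_z^k[\psi(rz)]|\lesssim
\omega(r)\,|z|^{-k}\max\{|z|^\beta,|z|^{-\tau}\}
\qquad\forall z\neq0,\ \forall k\leq\ell.
\]
The function $\phi$ is Schwartz and vanishes to order $\ell+2$ at $0$, and
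$\tau\leq1$. Leibniz's rule therefore gives
$|g_r^{(k)}(z)|\lesssim\omega(r)\min\{|z|,|z|^{-2}\}$ for $k\leq\ell$. It
follows that $g_r\in C^\ell(\R)$ and
\begin{equation}\label{eq:ghat}
|\widehat{g_r}(\xi)|\lesssim\omega(r)(1+|\xi|)^{-\ell}.
\end{equation}

Define $(W_{\xi,r}U)_t=e^{i\xi tD}U_{rt}$, so that
$\|W_{\xi,r}U\|_{T^2}=\|U\|_{T^2}$. Suppose that $U$ vanishes off $\widehat B$,
where $B=B(x,R)$. Then $(W_{\xi,r}U)_t=0$ for $t>R/r$, and for $t\leq R/r$ it
vanishes off $B(x,R+c|\xi|R/r)$ by~\eqref{eq:fps}. Thus $\cA(W_{\xi,r}U)$
vanishes off $\lambda B$, where $\lambda=1+(1+c|\xi|)/r$.
Lemma~\ref{lem:local}, with $KU=\cA(W_{\xi,r}U)$, shows that
\begin{equation}\label{eq:W}
\|W_{\xi,r}U\|_{T^p}\lesssim(1+|\xi|)^\nu(1+1/r)^\nu\|U\|_{T^p}
\qquad\forall U\in T^p\cap T^2.
\end{equation}

The substitution $s=rt$ and~\eqref{eq:FT} give
\[
\phi(tD)\int_0^\infty\psi(sD)U_s\frac{ds}{s}
=\int_0^\infty g_r(tD)U_{rt}\frac{dr}{r}
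=\frac1{2\pi}\int_0^\infty\!\!\int_\R\widehat{g_r}(\xi)(W_{\xi,r}U)_t\,
d\xi\frac{dr}{r},
\]
which is~\eqref{eq:key}. For each $t>0$, the last integral converges absolutely
in $L^2$ by~\eqref{eq:ghat} and the Cauchy--Schwarz inequality in $r$.
Minkowski's inequality, \eqref{eq:ghat} and~\eqref{eq:W} now give
\[
\|\cQ_\phi\cS_\psi U\|_{T^p}\lesssim\|U\|_{T^p}
\int_\R(1+|\xi|)^{\nu-\ell}\,d\xi
\int_0^\infty\min\{r^\beta,r^{-\tau}\}(1+1/r)^\nu\frac{dr}{r}.
\]
Both integrals are finite, since $\ell>\nu+1$, $\beta>\nu$ and $\tau>0$.
\end{proof}

\begin{Prop}\label{prop:E}
Suppose that $\phi\in\Phi$, that $\psi$ is admissible, and that both are
nondegenerate. Then
\begin{equation}\label{eq:E}
E^p_{D,\psi}=\{u\in\overline{\Ran(D)}:\cQ_\phi u\in T^p\},\qquad
\|u\|_{E^p_{D,\psi}}\eqsim\|\cQ_\phi u\|_{T^p}.
\end{equation}
Moreover, $E^p_{D,\psi}=E^p_{D,\eta}\subseteq L^p$.
\end{Prop}

\begin{proof}
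If $u=\cS_\psi U$ with $U\in T^p\cap T^2$, then $u\in\overline{\Ran(D)}$ and
$\|\cQ_\phi u\|_{T^p}\lesssim\|U\|_{T^p}$ by Proposition~\ref{prop:QS}.
Conversely, if $u\in\overline{\Ran(D)}$ and $\cQ_\phi u\in T^p$,
then~\eqref{eq:rep} gives
\[
u=\cS_\psi\big(\cQ_{\psi^\sharp}\cS_{\phi^\sharp}\cQ_\phi u\big),
\]
so $\|u\|_{E^p_{D,\psi}}\lesssim\|\cQ_\phi u\|_{T^p}$ by the same proposition.
This proves~\eqref{eq:E}. Its right-hand sides do not involve $\psi$, so
$E^p_{D,\psi}=E^p_{D,\eta}$.

If $U$ vanishes off $\widehat B$, then $\cS_\eta U$ vanishes off $2B$
by~\eqref{eq:supp}. Lemma~\ref{lem:local}, applied to a constant multiple of
$U\mapsto|\cS_\eta U|$, gives $\|\cS_\eta U\|_p\lesssim\|U\|_{T^p}$. Hence
$E^p_{D,\eta}\subseteq L^p$.
\end{proof}

\subsection{The Embedding $H^p_D\subseteq L^p$}
Apart from~\eqref{eq:fps}, the smoothness of $D$ is used only in the next lemma.

\begin{Lem}\label{lem:fatou}
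If $v_k,v\in L^2\cap L^p$ and $v_k\to v$ in $L^p$, then
\[
\|\cQ_\eta v\|_{T^p}\leq\liminf_{k\to\infty}\|\cQ_\eta v_k\|_{T^p}.
\]
\end{Lem}

\begin{proof}
Fix $t>0$ and $f\in C_c^\infty(\cV)$. The section $(e^{i\xi tD}f)(x)$ is
continuous and compactly supported on $[-1/c,1/c]\times M$. By~\eqref{eq:FT},
$\eta(tD)f$ is therefore bounded and compactly supported, so it belongs to
$L^{p'}$, where $1/p+1/p'=1$. Since $\eta$ is real,
\begin{equation}\label{eq:weak}
\langle\eta(tD)v_k,f\rangle=\langle v_k,\eta(tD)f\rangle
\longrightarrow\langle v,\eta(tD)f\rangle=\langle\eta(tD)v,f\rangle.
\end{equation}
Now fix $x\in M$. By~\eqref{D}, the weight $V(\cdot,t)$ is comparable to a
positive constant on $B(x,t)$. Hence, for $w\in L^2$,
\[
I_{x,t}(w):=\int_{B(x,t)}|w(y)|^2\frac{d\mu(y)}{V(y,t)}
=\sup_f|\langle w,f\rangle|^2,
\]
where the supremum is over all $f\in C_c^\infty(\cV)$ supported in $B(x,t)$ with
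$\int|f|^2V(\cdot,t)\,d\mu\leq1$. Thus~\eqref{eq:weak} implies that
$I_{x,t}(\eta(tD)v)\leq\liminf_kI_{x,t}(\eta(tD)v_k)$. Apply Fatou's lemma,
first in $t$ and then in $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $(u_n)_n$ be a Cauchy sequence in $E^p_{D,\psi}$ whose $L^p$ limit $u$
belongs to $L^2$. We claim that $u\in E^p_{D,\psi}$ and that $u_n\to u$ in
$E^p_{D,\psi}$. By Lemma~\ref{lem:fatou} and~\eqref{eq:E} with $\phi=\eta$,
\[
\|\cQ_\eta(u_n-\Proj u)\|_{T^p}=\|\cQ_\eta(u_n-u)\|_{T^p}
\lesssim\liminf_{k\to\infty}\|u_n-u_k\|_{E^p_{D,\psi}},
\]
and the right-hand side tends to $0$ as $n\to\infty$. By~\eqref{eq:E} again,
$\Proj u\in E^p_{D,\psi}$ and $u_n\to\Proj u$ in $E^p_{D,\psi}$. This
convergence also holds in $L^p$, so $\Proj u=u$ and the claim follows.

The inclusion $E^p_{D,\psi}\subseteq L^p$ extends to a bounded map from an
abstract completion of $E^p_{D,\psi}$ into $L^p$. The case $u=0$ of the claim
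shows that this map is injective. Its range, with the transported norm, is the
required space $H^p_{D,\psi}$. The general case of the claim shows that
$H^p_{D,\psi}\cap L^2=E^p_{D,\psi}$.
\end{proof}

\subsection{Atomic Theory}
We now take $p=1$.

\begin{Lem}\label{lem:atoms}
The following hold.
\begin{enumerate}
\item If $U\in T^2$ vanishes off $\widehat B$, then $\cS_\eta U=\lambda a$ for
an atom $a$ of type $N$ and a scalar $\lambda$ with
$|\lambda|\lesssim\mu(B)^{1/2}\|U\|_{T^2}$.
\item Every molecule $a$ of type $N$ belongs to $E^1_{D,\psi}$, with
$\|a\|_{E^1_{D,\psi}}\lesssim1$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (1), let $b=\int_0^{r(B)}\eta^-(tD)\,t^NU_t\frac{dt}{t}$. The operator $D^N$
is closed and $t^ND^N\eta^-(tD)=\eta(tD)$, so $b\in\Dom(D^N)$ and
$D^Nb=\cS_\eta U$. Both $b$ and $\cS_\eta U$ vanish off $2B$
by~\eqref{eq:supp}. The $L^2$ bounds for $\cS_\eta$ and $\cS_{\eta^-}$ give
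\[
\|\cS_\eta U\|_2\lesssim\|U\|_{T^2},\qquad
\|b\|_2\lesssim r(B)^N\|U\|_{T^2}.
\]
Thus $\cS_\eta U$ is $C\mu(3B)^{1/2}\|U\|_{T^2}$ times an atom for the ball
$3B$.

For (2), let $a=D^Nb$ satisfy~\eqref{eq:mol}, and put $R=r(B)$. Since
$a\in\Ran(D)$, it suffices by~\eqref{eq:E} to bound $\|\cQ_\eta a\|_{T^1}$. We
have $\eta(tD)a=t^{-N}\eta^+(tD)b$, so $\cQ_\eta a=\sum_{j,k\geq0}U^{j,k}$ in
$T^2$, where
\[
U^{0,k}_t=\ca_{(0,R]}(t)\,\eta(tD)\ca_ka,\qquad
U^{j,k}_t=\ca_{(2^{j-1}R,2^jR]}(t)\,t^{-N}\eta^+(tD)\ca_kb\quad(j\geq1).
\]
The $L^2$ bounds for $\cQ_\eta$ and $\cQ_{\eta^+}$, with~\eqref{eq:mol}, give
$\|U^{j,k}\|_{T^2}\lesssim2^{-jN}2^{-k}\mu(2^kB)^{-1/2}$. By~\eqref{eq:supp},
$U^{j,k}$ vanishes off the box over $2^{j+k+1}B$, so $\cA U^{j,k}$ vanishes off
$2^{j+k+2}B$. The Cauchy--Schwarz inequality and~\eqref{D} give
\[
\|U^{j,k}\|_{T^1}\leq\mu(2^{j+k+2}B)^{1/2}\|U^{j,k}\|_{T^2}
\lesssim2^{-j(N-\kappa/2)}2^{-k}.
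\]
This is summable over $j$ and $k$ because $N>\kappa/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Lemma~\ref{lem:atoms}(2), a series of molecules with $\ell^1$ coefficients
converges absolutely in $H^1_{D,\psi}$. Its sum there equals its sum in $L^1$,
because $H^1_{D,\psi}\subseteq L^1$. Hence
$H^1_{D,\mathrm{at}(N)}\subseteq H^1_{D,\mathrm{mol}(N)}\subseteq H^1_{D,\psi}$.

Conversely, let $u\in H^1_{D,\psi}$. The space $E^1_{D,\eta}=E^1_{D,\psi}$ is
dense in $H^1_{D,\psi}$, and $\ca_{t\leq n}U\to U$ in $T^1$ for each $U\in T^1$
by dominated convergence. So there is $U\in T^1\cap T^2$ of finite height with
\[
\|U\|_{T^1}\lesssim\|u\|_{H^1_{D,\psi}},\qquad
\|u-\cS_\eta U\|_{H^1_{D,\psi}}\leq\tfrac12\|u\|_{H^1_{D,\psi}}.
\]
Iterating, we obtain $u=\sum_n\cS_\eta U^{(n)}$ in $H^1_{D,\psi}$, and hence in
$L^1$. Here each $U^{(n)}\in T^1\cap T^2$ has finite height, and
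$\sum_n\|U^{(n)}\|_{T^1}\lesssim\|u\|_{H^1_{D,\psi}}$.

Lemmas~\ref{lem:decomp} and~\ref{lem:atoms}(1) give
$\cS_\eta U^{(n)}=\sum_i\lambda_{n,i}a_{n,i}$ in $L^2$, where the $a_{n,i}$ are
atoms of type $N$ and $\sum_i|\lambda_{n,i}|\lesssim\|U^{(n)}\|_{T^1}$. This
series converges absolutely in $L^1$, necessarily to the same sum. Therefore
$u=\sum_{n,i}\lambda_{n,i}a_{n,i}$ in $L^1$, with
$\sum_{n,i}|\lambda_{n,i}|\lesssim\|u\|_{H^1_{D,\psi}}$. This proves that
$H^1_{D,\psi}\subseteq H^1_{D,\mathrm{at}(N)}$.
\end{proof}

\section{The Embedding $H^p_L\subseteq L^p$ for Nonnegative Self-Adjoint
Operators}\label{sec:L}

Let $M$ and $L$ be as in Theorem~\ref{thm:L}. The Davies--Gaffney estimates
state that $\|\ca_Ee^{-tL}\ca_F\|\leq Ce^{-c'\rho(E,F)^2/t}$ for some $C,c'>0$,
all $t>0$ and all measurable $E,F\subseteq M$. They imply that
$\cos(s\sqrt L)$ satisfies~\eqref{eq:fps} for some $c>0$ (see
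\cite[Theorem~2]{Sik} and \cite[Theorem~3.4]{CS}).

The space $E^p_{L,\psi}$ is defined with $\psi(t^2L)$ in place of $\psi(tD)$.
Molecules and atoms of type $N$ are defined with $L^N$ and $r(B)^{2N}$ in place
of $D^N$ and $r(B)^N$.

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Set $D=\sqrt L$ and $\psi_0(z)=\psi(z^2)$ for $z\in\R$. Then $\psi_0$ is even
and nondegenerate, and it is admissible because $2\beta>\nu$. We have
$E^p_{L,\psi}=E^p_{D,\psi_0}$. Molecules and atoms of type $N$ for $L$ are those
of type $2N>\kappa/2$ for $D$. We apply the preceding proof with $\psi_0$ and
$2N$ in place of $\psi$ and $N$, making two changes.

First, we use only even functions. The functions $\eta$ and $\eta^\pm$ are even,
and so are $f^\sharp$ and $g_r$ when they are built from even functions. For
even $g$, formula~\eqref{eq:FT} holds with $\cos(\xi tD)$ in place of
$e^{i\xi tD}$. Making this replacement throughout, we retain~\eqref{eq:supp},
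and $W_{\xi,r}$ becomes a contraction on $T^2$, which suffices
for~\eqref{eq:W}. Thus Propositions~\ref{prop:QS} and~\ref{prop:E} hold for even
functions, and Lemma~\ref{lem:atoms} holds.

Second, in Lemma~\ref{lem:fatou} and the proof of Theorem~\ref{thm:main}(1), we
replace $\eta$ by $\phi(z)=z^me^{-z^2}\in\Phi$, as~\eqref{eq:E} permits. For
every $f\in L^2$,
\[
\phi(tD)f=e^{-t^2L/2}\big((t^2L)^{m/2}e^{-t^2L/2}f\big)
\in L^2\cap L^\infty\subseteq L^{p'}.
\]
So~\eqref{eq:weak} holds for all $f\in L^2$, and in the formula for $I_{x,t}$
we use $L^2$ sections that vanish off $B(x,t)$ in place of smooth ones. The rest
of the proof is unchanged.
\end{proof}

\end{document}
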